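# Slow fronts in all directions and hexagon–square fronts in a thermocapillary thin film

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilder and Jansen constructed pattern interfaces of fixed speed $c>0$ in a quasilinear thin-film model of Bénard–Marangoni convection, at distance $O(\varepsilon^2)$ from a Turing instability. They left speeds of order $\varepsilon$ open, and noted that their method cannot connect hexagons to squares. We obtain their fronts for all $c\ge C\varepsilon$ and in every direction, rational or not. For several basic fronts, $C$ can be any positive number. We also construct fronts in which exact hexagons invade exact squares, although these patterns have no common lattice of periods.

## 1. Introduction

### 1.1 The model and known results

We study the model of [SAK], as written in [HJ25]:
$$
\begin{aligned}
h_t&=\nabla\cdot J,\\
h\theta_t&=\nabla\cdot(h\nabla\theta)-\tfrac12|\nabla h|^2-\beta(\theta-h)-J\cdot\nabla(\theta-h)+\nabla\cdot\big(\tfrac{h^4}8\nabla P+\tfrac{h^3}6\nabla\psi\big).
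\end{aligned}\tag{1}
$$
Here $x\in\mathbb R^2$, $P=g(h-1)-\Delta h$, $\psi=M(\theta-h)$ and $J=\frac{h^3}3\nabla P+\frac{h^2}2\nabla\psi$. Throughout, $(\beta,g)$ lies in the region $\Omega_m$ of [HJ25]. There the conduction state $h=\theta=1$ has a Turing instability at $M=M_*$ with wave number $k_*$. We put $M=M_*+\varepsilon^2M_0$.

A *front* with speed $c$ and direction $e\in S^1$ is a solution
$$(h,\theta)=V(\tau,x),\qquad \tau=\varepsilon^2(t-e\cdot x/c),$$
where $V(\tau,\cdot)$ has Fourier modes in a group $\Gamma\subset\mathbb R^2$ and tends to stationary solutions $V_\pm$ as $\tau\to\pm\infty$. We write $V_-\to V_+$, meaning that $V_+$ invades $V_-$.

The best previous results are the following.

- **The system (1).** Hilder and Jansen [HJ25] obtain fronts on the square and hexagonal lattices for fixed $c>0$ and $\varepsilon<\varepsilon_0(c)$. They work in a lattice direction and remark that other directions are similar.
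- **Slow fronts, $c=c_0\varepsilon$.** These go back to [CE, EW], and to [DSSS] in two dimensions. The strongest planar result, [HJ26], treats semilinear Swift–Hohenberg equations without a conservation law. It requires a rational direction, since otherwise spatial dynamics has no spectral gap. With a conservation law, [H] treats a one-dimensional model with small coupling and $c_0$ above the linear spreading speed.
- **Hexagon–square interfaces.** These occur in experiments [NT] and simulations [KHP]. Computer-assisted results on stationary states are surveyed in [BHL]. I know of no existence proof for a moving front of this kind.

### 1.2 The amplitude system

Put $q=k_*^2$, $G=g+q$, $\rho=q/G$ and $\sigma=G/36$. By [HJ25, §2], the dispersion relation at $M_*$ is $\lambda^2+a_1(Q)\lambda+d_*Q(Q-q)^2=0$, where $Q=|k|^2$ and $a_1(Q)=\beta+\frac Q3(g+Q+3-M_*)>0$. Comparing coefficients gives
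$$\beta=\frac{72q^2}{G^2+72g},\qquad M_*=\frac{48G^2}{G^2+72g},\qquad d_*=\frac{M_*g}{2G^2}.$$
Define
$$
\begin{gathered}
N=q(\rho+\sigma-\tfrac12),\quad n_1=\tfrac34-\rho-\tfrac\sigma2,\quad n_2=\tfrac{2-\rho-\sigma}G,\quad n_3=q(1-\rho-\tfrac52\sigma),\\
n(Q)=-\tfrac N2+n_1(Q-q),\qquad T(Q)=\frac{G^2n(Q)}{g(Q-q)^2}\Big(N+\tfrac12(Q-q)(1-n_2Q)\Big),\\
b_0=n_3+T(4q),\quad b_1=2n_3+4T(2q),\quad b_2=2n_3+2T(3q),\quad b_c=\tfrac q2-N,\\
\tau_0=\frac{2a_1(q)}{M_*q},\qquad \mu=\frac{q(G+72)}{72M_*}M_0 .
\end{gathered}
$$
The numbers $-b_0,-b_1,-b_2$ play the role of $K_0,K_1,K_2$ in [HJ25].

On the curve $N=0$ we have $g=18(1-\rho)(1-2\rho)$, $T(Q)=\frac G4-\frac38Q$, and
$$b_0=\tfrac G4(1-6\rho)(1-\rho),\quad b_1=\tfrac G2(1-2\rho)(2-3\rho),\quad b_2=\tfrac G4(1-4\rho)(2-3\rho).\tag{2}$$
Thus $0<b_0<b_2<b_1$ for $10<g<18$, that is, for $0<\rho<\frac16$.

Let $\Gamma_c=\{\pm k_j\}$ be the set of vectors of length $k_*$ in $\Gamma$, and put $\delta=\varepsilon/c$. The amplitude system is
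$$
\begin{aligned}
\tau_0A_j'&=\tau_0\delta^2D_jA_j''+\Big(\mu-b_cB-\sum_lb_{jl}|A_l|^2\Big)A_j+\mathcal T_j,\\
B&=\delta^2\Big(D_0B+\sum_jp_j|A_j|^2\Big)',
\end{aligned}\tag{3}
$$
where $b_{jj}=b_0$ and
$$D_0=\frac g3,\qquad D_j=\frac{4g(k_j\cdot e)^2}{\tau_0G^2},\qquad p_j=\frac23(k_j\cdot e)^2-\frac{gG}{3q}.$$
We consider three cases.

**(A)** $\Gamma$ is $\mathbb Zk_1$ or the square lattice, and $N$ is arbitrary. Then $b_{12}=b_1$ and $\mathcal T_j=0$.

**(B)** $\Gamma$ is hexagonal, with $k_1+k_2+k_3=0$, and $N/\varepsilon\to N_0$. Then $b_{jl}=b_2$ for $j\ne l$, and for $\{j,l,m\}=\{1,2,3\}$,
$$\mathcal T_j=(N_0-\alpha_1\hat\zeta_j)(\bar A_l\bar A_m)+\alpha_2\big(\bar A_l\,\overline{\hat\zeta_mA_m}+\bar A_m\,\overline{\hat\zeta_lA_l}\big).$$
Here $\hat\zeta_j=2i\delta(k_j\cdot e)\partial_\tau$, $\alpha_1=1-\rho$ and $\alpha_2=\frac12-\frac34\rho$.

**(C)** $\Gamma$ is hexagonal, $N\ne0$ is fixed, and amplitudes are of order $\varepsilon^2$. Then $\mathcal T_j=N\bar A_l\bar A_m$, and $b_c,b_{jl},p_j$ are replaced by $0$.

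The mean mode $B$ is of the type studied in [MC], and the gradient terms in $\mathcal T_j$ are of the type found in [KNP]. The gradient terms and the value of $p_j$ differ from the formal system in [HJ25]. Neither matters when $\delta=0$.

System (3) is a first-order ODE in the variables $A_j$, $A_j'$ (if $\delta^2D_j>0$) and $B$ (if $\delta>0$). Translations act on it as a torus. Call an equilibrium *nondegenerate* if it is a translate of a real one and its centre subspace is the tangent space of its torus orbit. A *transverse front* is a heteroclinic orbit between nondegenerate equilibria along which the unstable and stable manifolds of the two torus orbits meet transversally.

### 1.3 New results

**Theorem 1.** *In case (A), (B) or (C), let $(A,B)$ be a transverse front of (3), for any $\delta\ge0$ and any $e\in S^1$. For small $\varepsilon$ and all nearby values of $(\beta,g,\delta,e)$, with $N/\varepsilon$ near $N_0$ in case (B), system (1) has a classical front. It converges exponentially to periodic stationary solutions of mean height $1$, and*
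$$h=1+\varepsilon\sum_j\big(A_j(\tau)e^{ik_j\cdot x}+\text{c.c.}\big)+o(\varepsilon)$$
*uniformly in $(t,x)$. In case (C), replace $\varepsilon$ by $\varepsilon^2$ in this formula.*

Here and below, limits refer to $\varepsilon\to0$ with the parameters tending to their reference values.

Write $0,R,S,H_\pm,H_m$ for the conduction state, rolls, squares, hexagons and mixed modes. Rolls exist if $\mu b_0>0$, and squares if $\mu(b_0+b_1)>0$. The amplitudes of $H_\pm$ are the roots $a_-<a_+$ of $\mu+N_0a=(b_0+2b_2)a^2$. Put
$$\mu_0=-\frac{N_0^2}{4(b_0+2b_2)},\qquad\mu_1=\frac{b_0N_0^2}{(b_2-b_0)^2},\qquad\mu_2=\frac{(2b_0+b_2)N_0^2}{(b_2-b_0)^2}.$$
Apart from borderline parameter values, the fronts of [HJ25] are those in the table. In the square rows, $b_0\neq b_1$ and the patterns involved are assumed to exist. In the hexagonal rows, $10<g<18$ and $N=\varepsilon N_0$ with $N_0>0$.

| Lattice | Condition | Fronts |
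|---|---|---|
| square | $\mu>0$ | $0\to R,S$ |
| square | $\mu<0$ | $R,S\to0$ |
| square | $b_1<b_0$, resp. $b_1>b_0$ | $R\to S$, resp. $S\to R$ |
| hexagonal | $\mu_0<\mu<0$ | $H_-\to0,H_+$ |
| hexagonal | $0<\mu<\mu_1$ | $0\to R,H_\pm$; $\ R,H_-\to H_+$ |
| hexagonal | $\mu_1<\mu<\mu_2$ | $0\to R,H_\pm,H_m$; $\ H_m\to R,H_+$; $\ H_-\to H_+$ |
| hexagonal | $\mu>\mu_2$ | $0\to R,H_\pm,H_m$; $\ H_\pm\to H_m$ |

**Theorem 2.** *(i) For each front in the table there are $C,\varepsilon_0>0$ such that it exists for all $\varepsilon<\varepsilon_0$, all $c\ge C\varepsilon$ and all $e\in S^1$.*

*(ii) Let $M_0>0$ and let $c_0>0$ be arbitrary. For small $\varepsilon$ and all $c\ge c_0\varepsilon$, the conduction state is invaded by:*

- *(a) rolls, in every direction, if $b_0>0$ and $3q\le g$;*
- *(b) squares, in the direction of $k_1+k_2$, if $b_0+b_1>0$, $b_0\ne b_1$ and $3q\le g$;*
- *(c) hexagons of amplitude $O(\varepsilon^2)$, in every direction, whenever $N\ne0$.*

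By (2), the hypotheses of (a) and (b) hold near the arc $N=0$, $10<g<18$. No smallness of the coupling to $B$ is assumed.

**Theorem 3.** *Let $13\le g<18$ and $M_0>0$. With the values (2), put $a=\sqrt{\mu/b_0}$ and $N_0=2b_2a$. Let*
$$k_1=k_*(0,1),\qquad k_{2,3}=\tfrac{k_*}2(\pm\sqrt3,-1),\qquad k_4=k_*(1,0),\qquad e=(1,0).$$
*There are $C,\varepsilon_0>0$ such that, if $\varepsilon<\varepsilon_0$, $|N/\varepsilon-N_0|<\varepsilon_0$ and $c\ge C\varepsilon$, then (1) has a front whose profile $V(\tau,\cdot)$ is quasiperiodic. As $\tau\to-\infty$ it converges exponentially to the square pattern with wave vectors $k_1,k_4$. As $\tau\to+\infty$ it converges, with error $O(\tau^{-2})$, to the hexagonal pattern with wave vectors $k_1,k_2,k_3$. Both limits are uniform in $x$.*

For $c<C\varepsilon$, the fronts not covered by Theorem 2(ii) are only reduced to the ODE (3). Stability of the fronts is not addressed.

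**Method.** We replace centre manifold reduction by a fixed-point equation whose Fourier multipliers converge as $\varepsilon\to0$, in the spirit of [FP]. The end states are handled by a far-field decomposition, as in [LS]. For Theorem 3, we control the small divisors through the diffusive decay they cause behind the front.

## 2. A fixed-point formulation

### 2.1 Change of variables

Put
$$u=h-1,\qquad z=-(\Delta+q)u,\qquad w=\tfrac13P+\tfrac12\psi+\tfrac G6u^2 .$$
A similar quadratic substitution is used in [H]. Then $P=Gu+z$ and $J=h^2(\nabla w+\frac13u\nabla z)$. With $\ell_0(Q)=\frac{M_*}2-\frac{g+Q}3$, system (1) is equivalent to
$$u_t=\nabla\cdot J,\qquad w_t+\ell_0(-\Delta)u_t=\frac M{2h}\mathcal R+\Big(\frac G3u-\frac{M-M_*}2\Big)\nabla\cdot J,\tag{4}$$
where
$$\mathcal R=h\Delta h+\tfrac12|\nabla h|^2+\nabla\cdot\Big[\Big(\frac{h^4}{72}-\frac{2h^2}{3M}\Big)\nabla P+\Big(\frac2{Mh}+\frac h3\Big)J\Big]-\frac{\beta\psi+J\cdot\nabla\psi}M .$$
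Since $\Delta u=-qu-z$, the right sides of (4) are analytic functions of
$$u,\nabla u\quad(\text{weight }1),\qquad z,\nabla z,\Delta z,w,\nabla w,\Delta w,\varepsilon^2\quad(\text{weight }2).$$
We expand using $\frac{2\beta}{3M_*}=\frac{q^2}{G^2}$ and
$$
\begin{gathered}
u\Delta u+\tfrac12|\nabla u|^2=\tfrac14\Delta u^2-\tfrac q2u^2-\tfrac12uz,\\
\tfrac{h^4}{72}-\tfrac{2h^2}{3M_*}=-\tfrac g{G^2}+\big(\tfrac1{36}-\tfrac{2g}{G^2}\big)u+\big(\tfrac5{72}-\tfrac g{G^2}\big)u^2+O(u^3).
\end{gathered}
$$
With $\ell(Q)=\beta+(1+\frac{M_*}6)Q$, this gives $\mathcal R=\mathcal R_2+\mathcal R_3+\cdots$, where
$$
\begin{aligned}
\mathcal R_2&=\tfrac g{G^2}(\Delta+q)^2u-\tfrac2{M_*}\ell(-\Delta)w+n(-\Delta)u^2,\\
\mathcal R_3&=-\varepsilon^2\mu u-\tfrac12uz+\big(\tfrac{2\ell(q)}{3M_*q}-n_2\big)\nabla\cdot(u\nabla z)-\tfrac{n_3}{3q}\Delta u^3 .
\end{aligned}\tag{5}
$$
Each omitted term has weight at least $4$, or has weight $3$ and contains $\nabla w$ or $\Delta w$. Note that $\mathcal R_2$ has weight at least $2$.

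Pass to symbols $\partial_t=\lambda$, $\nabla=ik$, $Q=k\cdot k$ and $\zeta=Q-q$, so that $z=\zeta u$. Fix $\Lambda\ge1$ and subtract $\Lambda\varepsilon^2u$ from both sides of the second equation. Then (4) becomes
$$
\begin{aligned}
\lambda u+Qw&=f_1:=\frac{ik\cdot\mathcal G_1+Q\mathcal G_0}{1+Q},\\
(\lambda\ell_0-d_*\zeta^2-\Lambda\varepsilon^2)u+(\lambda+\ell)w&=f_2:=\mathcal G_2+\frac{\mathcal G_3+\zeta\mathcal S-N_*u^2}{1+Q}.
\end{aligned}\tag{6}
$$
Here $\mathcal G_1=J-\nabla w$, $\mathcal G_0=\nabla\cdot\mathcal G_1$, $N_*=\frac14M_*(1+q)N$, and
$$\mathcal S=\tfrac{M_*}2\big[(n(q)+(1+2q)n_1)u^2-2n_1|\nabla u|^2\big].$$
We used $(1-\Delta)u^2=(1+2q)u^2-2|\nabla u|^2+2uz$. All the $\mathcal G_i$ are pointwise analytic functions of weight at least $3$.

Solving the linear system gives
$$
\begin{gathered}
u=\frac{(\lambda+\ell)f_1-Qf_2}{\mathfrak D},\qquad w=\frac{(d_*\zeta^2+\Lambda\varepsilon^2-\lambda\ell_0)f_1+\lambda f_2}{\mathfrak D},\\
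\mathfrak D=\lambda^2+a_1\lambda+Q(d_*\zeta^2+\Lambda\varepsilon^2).
\end{gathered}\tag{7}
$$
Now set
$$X^1=\varepsilon^{-1}(u,\nabla u),\quad X^2=\varepsilon^{-2}(z,\nabla z,\Delta z,w,\nabla w,\Delta w),\quad \mathbf f(X)=(\varepsilon^{-2}\mathcal S,\varepsilon^{-3}\mathcal G).$$
From now on $u,z,w$ denote the rescaled components, except in references to (6) and (7). Formula (7) takes the form
$$X=\mathbf K\mathbf f(X)+\mathbf K_Nu^2\tag{8}$$
with matrix multipliers $\mathbf K$ and $\mathbf K_N$. The function $\mathbf f$ is analytic up to $\varepsilon=0$, and its $\mathcal S$-component depends only on $X^1$. Conversely, the components of a solution of (8) are the stated derivatives of $(u,w)$, so it yields a solution of (1).

In case (B) we include $-N_*u^2$ in $\mathcal G_3$, so that $\mathbf K_N=0$. In case (C) we do the same and replace $\mathbf f(X)$ by $\varepsilon^{-1}\mathbf f(\varepsilon X)$. In every case $\mathbf f$ has a limit $\mathbf f_0$.

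### 2.2 Symbol estimates

Let $K^{iS}$ and $K^{iG}$ be the blocks of $\mathbf K$ that map $\mathcal S$ and $\mathcal G$ to $X^i$, and let $K_N^i$ be the blocks of $\mathbf K_N$. For complex $k$, put $Q_r=|\operatorname{Re}k|^2$ and
$$d^2=|\lambda|+\frac{Q_r\big((Q_r-q)^2+\Lambda\varepsilon^2\big)}{(1+Q_r)^2}.$$
We write $\langle s\rangle=(1+|s|^2)^{1/2}$.

**Lemma 1.** *There is $c_1>0$ such that, if $\Lambda\varepsilon^2\le1$, $|\operatorname{Im}k|\le c_1\min(1,d)$ and $\operatorname{Re}\lambda\ge-c_1d^2$, then $|\mathfrak D|\asymp(|\lambda|+\langle k\rangle^4)d^2$. If also $\lambda=\varepsilon^2s$ and $d\gtrsim\varepsilon$, then*
$$
\begin{aligned}
|K^{1S}|&\lesssim\langle s\rangle^{-1/2},&|K^{1G}|&\lesssim\langle s\rangle^{-3/4},&\varepsilon|K_N^1|&\lesssim\varepsilon^2d^{-2}\lesssim\langle s\rangle^{-1},\\
|K^{2S}|&\lesssim1,&|K^{2G}|&\lesssim\langle s\rangle^{-1/2}+\varepsilon,&\varepsilon|K_N^2|&\lesssim\langle s\rangle^{-1/2}.
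\end{aligned}\tag{9}
$$
*Moreover, all blocks of $\mathbf K$ except $K^{2S}$ are $O(\varepsilon+\varepsilon/d)$. The constants do not depend on $\Lambda$.*

*Proof.* Let $a_0$ be the last term of $\mathfrak D$. For real $k$ we have $a_1\asymp\langle k\rangle^4$ and $0\le a_0\lesssim a_1^2$. So the roots of $\mathfrak D$ lie in a fixed sector of half-angle less than $\pi/2$ about the negative axis, with moduli comparable to $a_1$ and $a_0/a_1$. This proves the first claim for real $k$ and $\operatorname{Re}\lambda\ge0$. It extends to the stated region by Taylor's formula, since $|\nabla_ka_0|\lesssim\langle k\rangle^4d$ at real $k$, and $|\nabla_k^2a_0|+|\nabla_ka_1|\lesssim\langle k\rangle^4$.

Suppose $|\lambda|+|k|$ is bounded. Then $|k|(|\zeta|+\sqrt\Lambda\varepsilon)\lesssim d$. By (7), a unit $\mathcal S$ gives $|u|\lesssim d^{-1}$ and $|z|+|w|\lesssim1$. A unit $\mathcal G$ gives $|u|\lesssim d^{-2}$ and $|z|+|w|\lesssim d^{-1}$.

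Suppose $|\lambda|+|k|$ is large. Then $d^2\asymp|\lambda|+\langle k\rangle^2$, and either forcing gives
$$|u|+\langle k\rangle^{-2}|w|\lesssim(|\lambda|+\langle k\rangle^4)^{-1}.$$
The term $N_*u^2$ gains a further factor $\langle k\rangle^{-2}$.

Inserting the scalings and using $d\gtrsim\varepsilon\langle s\rangle^{1/2}$ gives all the bounds. ∎

On a mode $e^{s\tau+i\gamma\cdot x}$ we have
$$\lambda=\varepsilon^2s,\qquad k=\gamma+\varepsilon\hat\kappa e,\qquad\hat\kappa=i\delta s .$$

**Lemma 2.** *Let $\gamma$ range over a lattice, or a finite union of cosets of lattices, and let $\delta$ be bounded. There is $\eta>0$, independent of this set, such that for small $\varepsilon$ the symbols are analytic in $|\operatorname{Re}s|\le\eta$ and satisfy (9). The symbol $\mathbf K$ converges as $\varepsilon\to0$, uniformly in $\gamma$ and locally uniformly in $s$.*

*Proof.* If $\gamma\ne0$ or $|s|\ge1$, then $d\gtrsim\varepsilon$, and Lemma 1 applies for small $\eta$. If $\gamma=0$ and $s$ is bounded, then
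$$\mathfrak D=\varepsilon^2s\beta\big(1-\delta^2D_0s+O(\varepsilon^2)\big).$$
The factor $s$ cancels in (7), because $f_1=O(\varepsilon s)$ and $Q,\lambda=O(\varepsilon^2s)$. This gives (9) and convergence at $\gamma=0$.

For $\gamma\in\Gamma_c$, both $\zeta/\varepsilon$ and $\mathfrak D/\varepsilon^2$ converge. The remaining $\gamma$ stay away from the zeros of $Q\zeta$. There the unscaled entries are rational functions of nonpositive degree in $k$, and the leading coefficient $d_*$ of their denominator does not vanish. So they converge uniformly. ∎

No arithmetic property of $e$ was used.

### 2.3 Function spaces

Regard functions with modes in $\Gamma$ as functions on the torus $\mathbb T$ dual to $\Gamma$. Fix an integer $m\ge10$. Let $\mathcal H^r_\nu$ be the space with norm $\|e^{-\nu\tau}F\|_{H^{m+r}(\mathbb R;H^m(\mathbb T))}$, and put $\mathcal H^r=\mathcal H^r_\eta\cap\mathcal H^r_{-\eta}$.

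Let $\chi(\tau)$ be a smooth step from $0$ to $1$ with $\chi'$ compactly supported. Let $\mathcal E^r$ be the Banach algebra of functions $(1-\chi)F_-+\chi F_++\tilde F$ with $F_\pm\in H^m(\mathbb T)$ and $\tilde F\in\mathcal H^r$.

A multiplier $K$ that is analytic in the strip acts on constants by $K(0)$, and
$$K(\chi F_+)=\chi K(0)F_++\frac{K(s)-K(0)}s\,\chi'F_+ .$$
Its norm from $\mathcal E^r$ to $\mathcal E^{r'}$ is $O(\sup\langle s\rangle^{r'-r}|K|)$.

We take $X^1\in\mathcal E^1$ and $X^2\in\mathcal E^{1/2}$, so that $\mathcal S\in\mathcal E^1$ and $\mathcal G\in\mathcal E^{1/2}$. Up to an $O(\varepsilon)$ term, each bound on $\mathbf K$ in (9) has a factor $\langle s\rangle^{-1/4}$ to spare. Hence **$\mathbf K$ converges in operator norm, and its limit gains a quarter of a $\tau$-derivative.**

In case (A) we need one more unknown. Let $\Pi^c$ project onto the modes in $\Gamma_c$, let $\Pi^\perp=I-\Pi^c$, and put $y=\varepsilon^{-1}\Pi^\perp u\in\mathcal E^0$. No sum of two critical vectors is critical, so $\Pi^cu^2=\varepsilon\Pi^c[(u+\Pi^cu)y]$. We therefore replace (8) by the equivalent system
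$$
\begin{aligned}
X&=\mathbf K\mathbf f(X)+\Pi^\perp\mathbf K_Nu^2+\varepsilon\Pi^c\mathbf K_N[(u+\Pi^cu)y],\\
y&=\varepsilon^{-1}\Pi^\perp\big(\mathbf K\mathbf f(X)+\mathbf K_Nu^2\big)^u,
\end{aligned}\tag{10}
$$
where the superscript $u$ denotes the $u$-row.

Let $\gamma\notin\Gamma_c$ and fix a small $\omega_0>0$. For $\varepsilon|\operatorname{Im}s|\le\omega_0$ we have $|\zeta|\gtrsim1$ and $|Q|+|\lambda|\lesssim|\mathfrak D|$. Otherwise we have $\varepsilon^{-1}\lesssim|s|$. Together with (9), this shows that on $\Pi^\perp$
$$
\begin{gathered}
\varepsilon^{-1}|K^{uS}|\lesssim\langle s\rangle^{1/2},\qquad\varepsilon^{-1}|K^{uG}|\lesssim\langle s\rangle^{1/4},\\
|K_N^1|\lesssim\min(1,\varepsilon\langle s\rangle),\qquad|K^2_N|\lesssim\langle s\rangle^{1/2}.
\end{gathered}
$$
Thus all multipliers in (10) are uniformly bounded between the chosen spaces. Those acting on $\mathbf f$ converge in norm, with a gain of a quarter derivative. Those containing $\mathbf K_N$ converge locally uniformly in $s$, hence in norm on any smoother space.

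## 3. The limit problem is (3)

Let $\varepsilon\to0$ in (6) and (7), and write $[F]_\gamma$ for Fourier coefficients. In the limit $u=\sum_{\gamma\in\Gamma_c}A_\gamma e^{i\gamma\cdot x}$, the function $w$ has only a zero mode, and $\nabla$ acts with $\tau$ frozen. Let $y$ denote the limit of $\varepsilon^{-1}\Pi^\perp u$. In cases (A) and (B) we find the following.

- For $\gamma\in\Gamma_c$: $z_\gamma=\hat\zeta A_\gamma$, where $\hat\zeta=\lim\zeta/\varepsilon=2\hat\kappa\,\gamma\cdot e$.
- For $\gamma\notin\Gamma_c\cup\{0\}$: $z_\gamma=\zeta y_\gamma$, where $y_\gamma=-\frac{G^2n(Q)}{g\zeta^2}[u^2]_\gamma$.
- For $\gamma=0$, with $B=y_0$: $z_0=-qB$, and
$$w=\frac g3B-\frac{gG}{6q}[u^2]_0,\qquad sB+\hat\kappa^2w=\frac{i\hat\kappa}3\,e\cdot[u\nabla z]_0 .\tag{11}$$

In the last equation the factor $s$ is cancelled, as in Lemma 2. Since
$$e\cdot[u\nabla z]_0=-2\delta\sum_j(k_j\cdot e)^2(|A_j|^2)',$$
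it is the second equation of (3).

These relations give $\mathcal R_2=0$ and $\nabla w=0$. So the only terms of weight $3$ that survive in (4) are $\frac13\nabla\cdot(u\nabla z)$ and $\frac{M_*}2\mathcal R_3$. On critical modes, the first formula of (7) becomes
$$
\begin{aligned}
\tau_0A_\gamma'={}&\Big(\mu-\frac g{G^2}\hat\zeta^2\Big)A_\gamma+\Big(\frac{N_0}2-n_1\hat\zeta\Big)[u^2]_\gamma\\
&+\Big[Nuy+\frac12uz+n_2\nabla\cdot(u\nabla z)-\frac{n_3}3u^3\Big]_\gamma .
\end{aligned}\tag{12}
$$
Here $[u^2]_\gamma=0$ in case (A), and $N=0$ in case (B).

Suppose $\gamma=\gamma_1+\gamma_2$, with $\gamma_2$ critical and $|\gamma_1|^2=Q$. Then $\gamma\cdot\gamma_1=Q/2$. This pair therefore contributes to the bracket:

- $-T(Q)[u^2]_{\gamma_1}A_{\gamma_2}$, if $Q\ne0,q$;
- $-b_cBA_\gamma$, if $Q=0$;
- $\alpha_2z_{\gamma_1}A_{\gamma_2}$, if $Q=q$.

Also $[u^3]_{k_j}=(3|A_j|^2+6\sum_{l\ne j}|A_l|^2)A_j$, and $2n_1=\alpha_1$ when $N=0$. Summing gives the first equation of (3).

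In case (C) only the linear terms and $\frac N2[u^2]_\gamma$ survive, which again gives (3).

## 4. Proof of Theorem 1

Write (8), or (10) in case (A), as $\Phi_\varepsilon(X)=0$, where $X$ includes $y$ in case (A). Let $\mathcal X$ be the subspace of functions with zero limits. The given front defines a smooth zero $X_*$ of $\Phi_0$, with limits $X_0^\pm$. We take $\eta$ smaller than the modulus of every nonzero real part of an eigenvalue at the two equilibria.

**Step 1: end states.** Translate so that the equilibrium is real. Consider $\tau$-independent $X$ with $u,z,w$ even in $x$. Then $\mathcal G_1$ is odd and has mean zero. The equation therefore preserves this class, does not depend on $(\delta,e)$, and forces $[u]_0=0$.

The limiting derivative is the identity plus a nilpotent operator plus an operator of finite rank. By nondegeneracy its kernel consists of translation modes, and these are odd. So it is invertible on the even class.

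The implicit function theorem gives stationary solutions $X^\pm_\varepsilon\to X_0^\pm$, in every $H^m(\mathbb T)$. By local uniqueness they have all the symmetries of $X_0^\pm$.

**Step 2: the limiting linear problem.** Let $\mathsf T_\phi$ denote translation on $\mathbb T$. For $\tilde X\in\mathcal X$ put
$$\Psi_\varepsilon(\phi_\pm,\tilde X)=\Phi_\varepsilon\big(X_*+(1-\chi)(\mathsf T_{\phi_-}X_\varepsilon^--X_0^-)+\chi(\mathsf T_{\phi_+}X_\varepsilon^+-X_0^+)+\tilde X\big).$$
This map takes values in $\mathcal X$. By §2.3, $\Psi_\varepsilon(0)\to0$ and the second derivatives are uniformly bounded near $0$. Let $\mathcal L_\varepsilon=D\Psi_\varepsilon(0)$.

We claim that $\mathcal L_0$ is onto. Given a right side $F$, subtract $F$ from the unknown. By §3, the equation becomes the linearisation of (3) with a forcing in $\mathcal H^0$. Indeed, only the $\mathcal S$-component of the forcing is differentiated, and only once.

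On each half-line the forced linear ODE has a solution in $\mathcal H^1$. The homogeneous solutions that converge to translation modes fill the tangent spaces of the stable and unstable manifolds of the torus orbits. By transversality, they can be used to remove the jump at $\tau=0$.

So $\mathcal L_0$ has a bounded right inverse $P_0$. The same argument applies with an extra quarter derivative in $\tau$.

**Step 3: a uniform right inverse.** On $\mathcal X$ write $\mathcal L_\varepsilon=I-S_\varepsilon-\mathcal C_\varepsilon$. In cases (B) and (C), put $S_\varepsilon=0$. In case (A), let $u_*$ be the $u$-component of $X_*$, and put
$$a=2u_*,\qquad \mathsf n=K_N^u=\frac{\varepsilon N_*Q}{(1+Q)\mathfrak D},$$
$$S_\varepsilon(X,y)=\big(\Pi^\perp\mathbf K_N[au]+\varepsilon\Pi^c\mathbf K_N[ay],\ \varepsilon^{-1}\Pi^\perp\mathsf n[au]\big).$$
By §2.3, $\mathcal C_\varepsilon\to\mathcal C_0$ in norm, and $\mathcal C_0$ gains a quarter derivative. Also $\mathcal L_\varepsilon\to\mathcal L_0$ in norm on the smoother space. Hence
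$$\mathcal L_\varepsilon(I+P_0\mathcal C_0)=I-S_\varepsilon+o(1).$$
By Lemma 3 below, $\mathcal L_\varepsilon$ has a uniformly bounded right inverse. The contraction principle then gives a zero of $\Psi_\varepsilon$ that tends to $0$. This proves Theorem 1. ∎

The operator $S_\varepsilon$ need not be small. At frequencies of order $1/\varepsilon$, the lines $\gamma+\mathbb Re$ cross the critical circle and can produce quadratic resonances. The next lemma shows that these are harmless because $a$ is real.

**Lemma 3.** *In case (A), if $\Lambda$ is large, then $(I-S_\varepsilon)^{-1}$ is uniformly bounded on $\mathcal X$ for small $\varepsilon$.*

*Proof.* Replace $a$ by $ta$ with $0\le t\le1$. By the method of continuity, a uniform a priori estimate suffices. We prove it for each weight $e^{\pm\eta\tau}$ separately, so cut-offs in $\omega=\operatorname{Im}s$ are allowed.

Only $u$ and $y$ enter $S_\varepsilon$. They satisfy
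$$u=\Pi^\perp\mathsf n\,au+\varepsilon\Pi^c\mathsf n\,ay+f,\qquad y=\varepsilon^{-1}\Pi^\perp\mathsf n\,au+\tilde f .$$
Let $\|\cdot\|_r$ be the norm of $\mathcal H^r_{\pm\eta}$, and put $F=\|f\|_1+\|\tilde f\|_0+\varepsilon\|u\|_1$. We must show that $\|u\|_1+\|y\|_0\lesssim F$.

*High frequencies.* Let $\mathsf m$ be the restriction of $\mathsf n$ to $\varepsilon|\omega|\ge\omega_0/2$. It is bounded, by (9). We claim that
$$\|v\|_1\lesssim\|v-\mathsf m\,av\|_1 .\tag{13}$$
This is clear if $N_*\to0$. Otherwise assume $N_*>0$; the other sign is symmetric.

Where $|\mathsf m|$ exceeds a fixed positive number, Lemma 1 forces $\zeta=O(\varepsilon^{1/2})$ and $\varepsilon|\omega|\asymp1$. Since $\operatorname{Im}Q=O(\varepsilon)$, we have there
$$\operatorname{Im}\frac1{\mathsf m}=\frac{(1+q)a_1(q)}{N_*q}\,\varepsilon\omega+o(1).$$
Consequently $-\operatorname{sgn}(\omega)\operatorname{Im}\mathsf m\ge c_2|\mathsf m|^2-o(1)$ everywhere, for some $c_2>0$.

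Let $\varsigma(\varepsilon\omega)$ be a smooth real multiplier equal to $\operatorname{sgn}\omega$ on the support of $\mathsf m$. Since $a$ is real and $[\varsigma,a]=O(\varepsilon)$, we have $\operatorname{Im}\langle\varsigma v,av\rangle=O(\varepsilon)\|v\|^2$ in the weighted $L^2$ space. Substituting $v=\mathsf m\,av+v_0$ in the first slot gives
$$c_2\|\mathsf m\,av\|^2\le o(1)\|v\|^2+C\|v_0\|\|v\| .$$
This proves (13) in $L^2$. Differentiating the equation and using induction gives (13).

Now $\varepsilon y=\Pi^\perp(u-f)+\varepsilon\tilde f$ and $\Pi^ca\Pi^c=0$. Therefore
$$u=\mathsf n\,au+f+\Pi^c\mathsf n\,a(\varepsilon\tilde f-\Pi^\perp f).$$
Let $\Theta(\varepsilon\omega)$ be a smooth cut-off, equal to $0$ for $\varepsilon|\omega|\le\omega_0/2$ and to $1$ for $\varepsilon|\omega|\ge\omega_0$. Apply $\Theta$, and use $[\Theta,a]=O(\varepsilon)$, (9) and (13). This gives $\|\Theta u\|_1\lesssim F$. Since $\varepsilon^{-1}\lesssim|\omega|$ on the support of $\Theta$, also $\|\Theta y\|_0\lesssim F$.

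*Low frequencies.* For $\varepsilon|\omega|\le\omega_0$ we have $|\Pi^\perp\mathsf n|\lesssim\varepsilon$. Hence
$$\|y\|_0\le C_1\|u\|_0+CF,\qquad\|\Pi^\perp u\|_1\le CF .$$
On $\Gamma_c$ we have $d^2\gtrsim\varepsilon^2(\Lambda+|s|)$, so
$$\Lambda\|\Pi^c(u-f)\|_0+\|\Pi^c(u-f)\|_1\le C_2\|y\|_0 .$$
The constants $C_1$ and $C_2$ do not depend on $\Lambda$. Taking $\Lambda\ge2C_1C_2$ closes the estimate. ∎

## 5. Proof of Theorem 2

By Theorem 1 and compactness, it suffices to find transverse fronts of (3). For (i) we need $\delta=0$, where (3) does not depend on $e$. For (ii) we need every $\delta\in[0,1/c_0]$.

We use the following criterion. A connection $V_-\to V_+$ between nondegenerate equilibria is transverse if $V_+$ has no unstable eigenvalue, or if $V_-$ has no stable eigenvalue. In either case one of the two manifolds is open.

### Part (i)

For $\delta=0$ we have $B=0$. In the real planes $(A_1,A_2)$ and $(A_1,A_2,A_2)$, system (3) is the planar system of [HJ25, §§5.4–5.5] with time reversed. The phase-plane analysis there gives a heteroclinic orbit for every entry in the table. We check nondegeneracy and transversality in the full complex phase space.

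On the square lattice, the eigenvalues not due to translations, multiplied by $\tau_0$, are:

- at $0$: $\mu$;
- at $R$: $-2\mu$ and $(b_0-b_1)A_1^2$;
- at $S$: $-2\mu$ and $2(b_1-b_0)A_1^2$.

The criterion applies to every entry.

On the hexagonal lattice, the corresponding eigenvalues at $R$ are $-2\mu$ and $A_1(\pm N_0-(b_2-b_0)A_1)$. At an equilibrium $(A_1,A_2,A_2)$ with $A_2\ne0$, the imaginary directions give the two translation modes and the eigenvalue $-N_0(2A_1+A_2^2/A_1)$. The real direction $(0,1,-1)$ gives
$$\lambda_\perp=2(b_2-b_0)A_2^2-2N_0A_1 .$$
At $H_\pm$ the eigenvalue $\lambda_\perp$ is double, and the last one is $a_\pm(N_0-2(b_0+2b_2)a_\pm)$.

At $H_m$ we have $A_1=N_0/(b_2-b_0)$ and $A_2^2=(\mu-\mu_1)/(b_0+b_2)$. The planar Jacobian has negative trace and determinant $2(b_2^2-b_0^2)A_2^2(A_2^2-A_1^2)$, which has the sign of $\mu-\mu_2$.

So all equilibria in the table are nondegenerate. Modulo translations, $H_+$ is a sink for $\mu_0<\mu<\mu_2$, and $R$ is a sink for $\mu>\mu_1$. The criterion thus covers every entry except $H_\pm\to H_m$.

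For those two orbits, symmetry splits the variational equation into the real line spanned by $(0,1,-1)$ and its orthogonal complement. On the line, $H_\pm$ is unstable. On the complement, $H_m$ has no unstable eigenvalue. Hence these orbits are transverse too.

### Parts (ii)(a) and (ii)(b)

Since $\mu>0$, the origin is a source of (3). So we only need a connection from $0$ to a nondegenerate pattern. The case $\delta=0$ is elementary. Let $\delta>0$, let primes denote derivatives in $\xi=-\tau/\tau_0$, and put
$$\mathcal D=\frac{\delta^2D_1}{\tau_0},\quad\mathcal D_0=\frac{\delta^2D_0}{\tau_0},\quad\tilde b=-\frac{b_cp_1}{D_0},\quad b=b_0+\tilde b,\quad A_*^2=\frac\mu{b_0}.$$
The hypothesis $3q\le g$ means $\rho\le\frac14$. It gives
$$\frac{\mathcal D}{\mathcal D_0}\le\frac{4\beta}{a_1(q)}=\frac{8\rho}{2+(9-24\rho)\sigma+12\sigma^2}\le1 .$$
For real $A$ and $B=\frac{p_1}{D_0}(W-A^2)$, system (3) follows from
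$$\mathcal DA''+A'+AZ=0,\qquad\mathcal D_0W'=A^2-W,\qquad Z=\mu+\tilde bW-bA^2 .$$

At the roll, the imaginary direction has characteristic polynomial $\mathcal D\lambda^2+\lambda$. The real directions have
$$\mathcal D\mathcal D_0\lambda^3+(\mathcal D+\mathcal D_0)\lambda^2+(1-2bA_*^2\mathcal D_0)\lambda-2\mu .$$
Its real part is negative on the imaginary axis, and it has exactly one root in the right half-plane. So the roll is nondegenerate. Follow the branch of its unstable manifold on which $A<A_*$. We show that this branch tends to $0$.

*Case $\tilde b\le0$.* The function
$$L=\mathcal DA'^2+\mu A^2-\tfrac{b_0}2A^4-\tfrac{\tilde b}2(W-A^2)^2$$
satisfies $L'=-2A'^2+\tilde b(W-A^2)^2/\mathcal D_0\le0$. Where $|A|=A_*$, it is at least its value at the roll. So $|A|<A_*$ for all $\xi$, the orbit is bounded, and LaSalle's principle gives convergence to $0$.

*Case $\tilde b>0$.* Write
$$Z=b(W-A^2)+b_0(A_*^2-W).$$
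Initially $Z>0$ and $A^2<W<A_*^2$. If $\mathcal D=0$, the region $0<A^2<W<A_*^2$ is invariant, and in it $A$ decreases to $0$.

Let $\mathcal D>0$, and put $E=Z^2-2b\mathcal DA'^2$. As long as $Z>0$ and $W<A_*^2$, we have
$$\tilde bW'>-\frac{\tilde bZ}{b\mathcal D_0}\ge-\frac Z{\mathcal D},\qquad E'=2Z\tilde bW'+4bA'^2>-\frac2{\mathcal D}E .$$
So $e^{2\xi/\mathcal D}E$ increases from $0$, and $Z$ cannot reach $0$. Nor can $W$ reach $A_*^2$, since $Z>0$ would give $W'<0$ there. Hence these inequalities persist and the orbit is bounded.

Put $r=(\mu+\tilde bW-\sqrt E)/b$, so that $b(r-A^2)=Z-\sqrt E\ge0$. Then
$$b\sqrt E\,r'=-(Z-\sqrt E)\Big(\tilde bW'+\frac{Z+\sqrt E}{\mathcal D}\Big),\qquad\text{so}\qquad r'\le-\frac{r-A^2}{\mathcal D}.$$
Thus $r$ decreases from $A_*^2$ to a smaller limit. The function $r-A^2$ is integrable and uniformly continuous, so it tends to $0$. The orbit therefore converges to an equilibrium with $A^2<A_*^2$, which must be the origin. This proves (a).

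For (b) we have $D_1=D_2$ and $p_1=p_2$. The subspace $A_1=A_2$ gives the same system, with $b_0+b_1$ and $2p_1$ in place of $b_0$ and $p_1$. The remaining real direction has polynomial $\mathcal D\lambda^2+\lambda+2(b_1-b_0)A_*^2$, which has no imaginary root.

### Part (ii)(c)

Here $B$ decouples, and we take $B=0$. For real $A$, the system is
$$\mathcal DA''+A'+\nabla F(A)=0,\qquad F=\tfrac\mu2|A|^2+NA_1A_2A_3,$$
with a diagonal matrix $\mathcal D\ge0$. At the hexagon $H=-\frac\mu N(1,1,1)$, the Hessian $\mathsf H$ on $\mathbb C^3$ has eigenvalues $-\mu,2\mu,2\mu,3\mu,0,0$. The first belongs to the radial direction.

Pair $(\mathcal D\lambda^2+\lambda+\mathsf H)v=0$ with $v$. This shows that all eigenvalues with $\operatorname{Re}\lambda\ge0$ are real. For $\lambda\ge0$ the matrix has positive definite derivative in $\lambda$. So $0$ is semisimple and there is exactly one positive eigenvalue. In particular, $H$ is nondegenerate.

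The unstable eigenvector satisfies $\langle\mathsf Hv,v\rangle<0$, so it is not tangent to the sphere $|A|=|H|$. One branch of the unstable manifold therefore enters the ball. On the sphere, $F\ge F(H)$ by the inequality of arithmetic and geometric means. The energy $\frac12\langle\mathcal DA',A'\rangle+F$ decreases, so the branch stays in the ball. It converges to the only equilibrium there, which is $0$. ∎

## 6. Proof of Theorem 3

Now $\Gamma=\{j_1k_1+j_2k_2+j_4k_4\}\cong\mathbb Z^3$, which accumulates at $0$ and at the critical circle. It contains the square lattice $\{j_2=0\}$ and the hexagonal lattice $\Gamma_H=\{j_4=0\}$. Irrationality of $\sqrt3$ gives $\Gamma_c=\{\pm k_1,\dots,\pm k_4\}$.

As in case (B), we solve $X=\mathbf K\mathbf f(X)$, with reference value $\delta=0$. We restrict throughout to solutions symmetric under $x_2\mapsto-x_2$. We write $\mathcal H_\nu=\mathcal H^0_\nu$.

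We use one observation repeatedly. Since $\mathcal S$ depends only on $X^1$:

$(*)$ *If all blocks of $\mathbf K$ except $K^{2S}$ are small, then $(\mathbf K\mathbf f')^2$ is small, so $I-\mathbf K\mathbf f'$ is inverted by its Neumann series.*

### 6.1 The amplitude front

The calculation of §3 gives (3) with four amplitudes and $\mathcal T_4=0$. Since $T$ is affine, $b_{4l}=b_1$ for $l=1,2,3$. Recall that $\mu=b_0a^2$ and $N_0=2b_2a$, so that $0<\mu<\mu_1$. Consider the equilibria
$$H=(a,a,a,0),\qquad R=(a,0,0,0),\qquad S=(a_s,0,0,a_s),\qquad a_s^2=\frac\mu{b_0+b_1}<a^2 .$$

By §5 and $\mu-3b_1a^2<0$, the hexagon $H$ is a sink modulo translations. The square $S$ is nondegenerate, because its additional eigenvalues $a_s(\pm N_0-(b_2-b_0)a_s)$ are nonzero.

Work in the real space $A_2=A_3$. There are orbits $S\to R$ in $\{A_2=0\}$ and $R\to H$ in $\{A_4=0\}$. The only unstable direction of $R$ is $A_2$, and this direction is also unstable at $S$. So the unstable manifold of $S$ contains points with $A_2>0$ arbitrarily near $R$. They follow the unstable manifold of $R$ into the open basin of $H$.

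This gives a front $S\to H$, which is transverse by the criterion of §5. Let $X_*$ be the corresponding solution of the limit problem.

By Lemma 1 and $(*)$, we can fix $\nu_1$ so large that, for small $\varepsilon,\delta$ and $X$ near $X_*$, the operator $I-\mathbf K\mathbf f'(X)$ is uniformly invertible on $\mathcal H_{\nu_1}$. We choose $\nu_1$ so that this also holds with the extra weight $\langle j_4\rangle^6$.

### 6.2 An approximate solution

For $L\ge4$, let $\Pi'$ project onto $\{|j_2|<L\}\cup\Gamma_H$. This set is a finite union of cosets of lattices, so Lemma 2 applies to it. The proof of Theorem 1, with $m+10$ in place of $m$, therefore gives
$$X^a=\Pi'\mathbf K\mathbf f(X^a),\qquad X^a\to X_* .$$
By local uniqueness, its limits $X^-$ and $X^+$ are the exact square and hexagonal patterns. After a translation, $X^+$ is symmetric under $x_1\mapsto-x_1$.

The residual $\mathbf r=(I-\Pi')\mathbf f(X^a)$ has zero limits. It tends to $0$ in $\mathcal H_\eta\cap\mathcal H_{-\eta}$, because $\mathbf f_0(X_*)$ only has modes with $|j_2|\le3$.

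**Lemma 4.** *If $L$ is large, then $\mathbf r\to0$ in $\mathcal H_{\nu_1}$.*

*Proof.* Let $\Pi_l$ project onto $|j_2|\ge L_l$, where $L_1=4$ and $L_{l+1}=lL_l$. Put $\tilde X=X^a-X^-\in\mathcal H_\eta$, and write
$$\mathbf f(X^a)=\mathbf f(X^-)+\mathbf f'(X^-)\tilde X+\mathcal N .$$
Suppose that $\Pi_l\tilde X$ is bounded in $\mathcal H_{l\eta}$, as it is for $l=1$.

The terms of $\mathcal N$ of degree greater than $l$ in $\tilde X$ are bounded in $\mathcal H_{(l+1)\eta}$. A term of degree between $2$ and $l$ contributes to $\Pi_{l+1}\mathcal N$ only through products with a factor $\Pi_l\tilde X$. So $\Pi_{l+1}\mathcal N$ is bounded in $\mathcal H_{(l+1)\eta}$.

Next, $\Pi_{l+1}$ commutes with $\mathbf f'(X^-)$, and $d/\varepsilon\to\infty$ uniformly on the range of $\Pi'\Pi_{l+1}$. So $(*)$ applies there, in $\mathcal H_\eta$ and in $\mathcal H_{(l+1)\eta}$. Hence $\Pi_{l+1}\tilde X$ and $\Pi_{l+1}\mathbf f(X^a)$ are bounded in $\mathcal H_{(l+1)\eta}$.

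Choose $l$ with $l\eta>\nu_1$, take $L=L_l$, and interpolate between the weights. ∎

### 6.3 The resolvent behind the front

The operator $\mathbf R=(I-\mathbf K\mathbf f'(X^+))^{-1}\mathbf K$ is a multiplier in $s$ and preserves $j=j_4$. Its block $\mathbf R_j(s)$ involves the wave vectors
$$\gamma+\varepsilon\hat\kappa e,\qquad\gamma\in\Gamma_H,\qquad\hat\kappa=\kappa+i\delta s,$$
where $\varepsilon\kappa$ is the smallest representative of $jk_*$ modulo $\sqrt3k_*$. For $j\ne0$ and any integer $l$ we have $|j^2-3l^2|\ge1$. Hence $|\kappa|\ge1/|j|$ for small $\varepsilon$.

The estimates below hold on $\ell^2(\Gamma_H)$, with or without the weight $\langle\gamma\rangle^m$. They therefore hold for the $H^m(\mathbb T)$-weight, which is comparable to $\langle j\rangle^m+\langle\gamma\rangle^m$. Write $\partial=\partial_{x_1}$.

**Lemma 5.** *For small $\varepsilon,\delta$ we have $\mathbf R_j=\mathbf R_j^{\rm reg}+\mathbf R_j^{\rm sing}$, with the following properties. All constants are independent of $j,\varepsilon,\delta$.*

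- *$\mathbf R_j^{\rm reg}$ is analytic and bounded on $-\eta_1\le\operatorname{Re}s\le\nu_1$, for some $\eta_1>0$.*
- *$\mathbf R_j^{\rm sing}$ is convolution with a kernel $\mathbf k_j(\tau)$ supported in $\tau\ge0$.*
- *For $j\ne0$, $\|\mathbf k_j(\tau)\|\le Ce^{-c_3\tau/j^2}$ with $c_3>0$.*
- *On $\tau\ge0$, the kernel $\mathbf k_0$ is constant and bounded, with range in the span of $\partial X^+$.*

*Proof.* **Step 1: away from $(s,\kappa)=(0,0)$.** Fix $r>0$. We show that $\mathbf R_j$ is uniformly bounded for $|s|+|\kappa|\ge r$ and $-\eta_1(r)\le\operatorname{Re}s\le\nu_1$. Otherwise there is a sequence of counterexamples with $\varepsilon,\delta\to0$ and $\liminf\operatorname{Re}s\ge0$.

By $(*)$, $s$ stays bounded. Along a subsequence, $s$ converges, $\varepsilon\kappa\to\kappa_0$, and $\mathbf K$ converges in norm to a $K^{2S}$-block plus an operator of finite rank. It suffices to show that the limiting homogeneous equation has only the zero solution when $\operatorname{Re}s\ge0$.

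By (7), this equation is the linearisation at $H$ of the following rules. A mode with $d/\varepsilon\to\infty$ has $u=w=0$ and $z=-\frac G2[u^2]$. A mode with bounded $d/\varepsilon$ obeys (12) or (11). The second components of all wave vectors lie in $\frac12k_*\mathbb Z$, so modes of the latter kind tend to $0$ or to some $\pm k_l$. There are three cases.

*(α) $\kappa_0\ne0$.* At most one amplitude survives, at $k_4$ or at $-k_4$. If it is nonzero, then $\tau_0s=\mu-3b_1a^2-gG^{-2}\hat\zeta^2<0$, which is impossible.

*(β) $\kappa$ has a finite limit.* If the limit is $0$, then $s\ne0$, so $B=0$ by (11). The stability of $H$ then excludes a solution.

Otherwise put $\xi=\sqrt3k_*\kappa/(Ga)$ and $\hat s=\tau_0s/(Ga^2)$. Write the amplitudes as $v_1$ at $\pm k_1$, as $v_2+v_3/\xi$ at $k_2,-k_3$, and as $v_2-v_3/\xi$ at $-k_2,k_3$. Write $B=2Gav_0/q$. Then (11) and (12) give
$$
\begin{aligned}
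\hat s\,v_1&=-\mathsf bv_1+2\alpha_2v_3-v_0,\\
(\hat s+\alpha_1\xi^2)\,v_2&=-\mathsf bv_2-(\alpha_1-\alpha_2)v_3-v_0,\\
\hat s\xi^{-2}\,v_3&=-\alpha_1v_1-(\alpha_1-\alpha_2)v_2-\alpha_1v_3,\\
s(D_0\kappa^2)^{-1}v_0&=v_1+2(1-\varpi)v_2-v_0,
\end{aligned}\tag{14}
$$
where
$$\mathsf b=\frac{2(b_0+b_2)}G=\tfrac32(1-6\rho+6\rho^2),\qquad\varpi=\frac{3\rho^2}{2(1-\rho)} .$$
Multiply the equations by $\bar v_1$, $2\bar v_2$, $\frac{2\alpha_2}{\alpha_1}\bar v_3$ and $\bar v_0$, add them, and take real parts.

Since $g\ge13$, we have $\rho\le0.1$. Hence $\mathsf b\ge0.69$, $2\alpha_2\ge0.85$, $\varpi\le0.02$ and $(2+2\alpha_2/\alpha_1)(\alpha_1-\alpha_2)\le1.5$. The cross terms containing $v_1$ cancel, and the right side is at most
$$-0.69|v_1|^2-1.38|v_2|^2-0.85|v_3|^2-|v_0|^2+1.5|v_2||v_3|+0.04|v_2||v_0| .$$
This form is negative definite. So (14) has only the zero solution *whenever the four coefficients on its left have nonnegative real parts*.

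*(γ) $\kappa_0=0$ and $|\kappa|\to\infty$.* Only $v_1$ survives. The rule $z=-\frac G2[u^2]$ amounts to setting $v_3=-v_1$ and $v_0=v_1$ in the first equation of (14). That equation may also acquire a damping term from $\hat\zeta^2$. A nonzero solution would then need $\hat s\le-(\mathsf b+2\alpha_2+1)<0$.

**Step 2: near $(0,0)$.** Treat $s$ and $\hat\kappa$ as independent small complex variables. Regard the rescaled mean height $B$ as a parameter, and set aside the first equation of (6) at $\gamma=0$. The remaining problem is analytic in $(s,\hat\kappa)$ on a fixed polydisc and converges as $\varepsilon\to0$. The equation set aside reads $sB=\hat\kappa\mathcal F$, where $\mathcal F=ie\cdot[\mathcal G_1]_0+O(\hat\kappa)$ in rescaled variables.

At $\varepsilon=s=\hat\kappa=B=0$, the kernel of the remaining problem is spanned by $\partial X^+$. Write the unknown as $\phi\,\partial X^++X^\perp$. Lyapunov–Schmidt reduction with a forcing $\mathbf g$ gives
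$$m_{11}\phi+m_{12}B=l_1\mathbf g,\qquad sB=\hat\kappa(m_{21}\phi+m_{22}B+l_2\mathbf g),$$
with analytic coefficients that converge as $\varepsilon\to0$.

Two facts hold exactly for every $\varepsilon$.

- By the reflection $x_1\mapsto-x_1$, the coefficients $m_{11},m_{21}$ are even in $\hat\kappa$, and $m_{12},m_{22}$ are odd.
- The function $\partial X^+$ solves the linearised equation, and its linearised flux is a derivative and so has mean zero. Hence $m_{11}$, $m_{21}$ and the coefficient of $\phi$ in $X^\perp$ vanish at $s=\hat\kappa=0$.

Put $B=\hat\kappa\tilde B$. The matrix of the system for $(\phi,\tilde B)$ is then analytic in $(s,\hat\kappa^2)$ and vanishes at the origin.

At $\varepsilon=0$, its determinant is $\kappa^4$ times that of (14), up to a nonvanishing factor, because both systems are reductions of the same equation. Its quadratic part in $(s,\kappa^2)$ is obtained by replacing the first two left coefficients in (14) by $0$. By Step 1, this quadratic part is nonzero for $\operatorname{Re}s\ge0$ and $\kappa^2>0$. For $\kappa=0$ it is a nonzero multiple of $s^2$.

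Now substitute $\hat\kappa^2=\kappa^2+O(\delta|s|)$. By homogeneity and compactness, there are $r_0,C_0,c_3>0$ such that
$$\|\mathbf R_j(s)\|\lesssim\frac1{|s|+\kappa^2}$$
for $|s|,|\kappa|\le r_0$ and $s$ outside
$$\Omega=\{|s|\le C_0\kappa^2,\ \operatorname{Re}s\le-c_3\kappa^2\}.$$
For $j=0$ the only singularity is a simple pole at $s=0$. Since $B=i\delta s\tilde B$ and $X^\perp$ are regular there, the residue has range in the span of $\partial X^+$.

**Step 3: the splitting.** Fix $r_1\le r_0$ with $C_0r_1^2\le r_0/4$. For $|\kappa|\le r_1$ put
$$\mathbf k_j(\tau)=\frac1{2\pi i}\oint e^{s\tau}\mathbf R_j(s)\,ds,$$
integrating around $\Omega$. Otherwise put $\mathbf k_j=0$.

For $j\ne0$ the contour has length $O(\kappa^2)$, so $\|\mathbf k_j(\tau)\|\lesssim e^{-c_3\kappa^2\tau}\le e^{-c_3\tau/j^2}$. The remainder $\mathbf R^{\rm reg}_j$ extends analytically across $\Omega$. It is bounded by the maximum principle and Step 1. ∎

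### 6.4 The linear problem along the front

Let $\|\cdot\|$ be the norm of $\mathcal H_0$. Define
$$
\begin{aligned}
\|Y\|_{\mathcal Y}&=\|e^{-\nu_1\tau}\langle j\rangle^6Y\|+\|\langle\tau\rangle^{-1}\langle j\rangle^6Y\|+\|\langle\tau\rangle^2Y\|,\\
\|\mathbf g\|_{\mathcal Z}&=\|e^{-\nu_1\tau}\langle j\rangle^6\mathbf g\|+\|\langle\tau\rangle\langle j\rangle^6\mathbf g\|+\|\langle\tau\rangle^4\mathbf g\| .
\end{aligned}
$$
Since $\langle j+j'\rangle^6\lesssim\langle j\rangle^6+\langle j'\rangle^6$ and $\langle\tau\rangle=\langle\tau\rangle^{-1}\langle\tau\rangle^2$, we have
$$\|Y\tilde Y\|_{\mathcal Z}\lesssim\|Y\|_{\mathcal Y}\|\tilde Y\|_{\mathcal Y}.\tag{15}$$

**Lemma 6.** *For $\mathbf g\in\mathcal Z$, the solution $U\in\mathcal H_{\nu_1}$ of $U=\mathbf K(\mathbf f'(X^a)U+\mathbf g)$ has the form $U=\phi\chi\,\partial X^++Y$. It satisfies $|\phi|+\|Y\|_{\mathcal Y}\lesssim\|\mathbf g\|_{\mathcal Z}$, uniformly in $\varepsilon$ and $\delta$.*

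*Proof.* We have $U=\mathbf R\tilde{\mathbf g}$, where $\tilde{\mathbf g}=\mathbf g+(\mathbf f'(X^a)-\mathbf f'(X^+))U$. The coefficient of $U$ here is bounded and is $O(e^{-\eta\tau})$.

By Lemma 5, $\mathbf R$ acts boundedly and consistently on $\mathcal H_\nu$ for $\eta/2\le\nu\le\nu_1$. So we can lower the weight of $U$ in steps of at most $\eta$, keeping the factor $\langle j\rangle^6$, until $U\in\mathcal H_{\eta/2}$. Then $\|\tilde{\mathbf g}\|_{\mathcal Z}\lesssim\|\mathbf g\|_{\mathcal Z}$.

The operator $\mathbf R^{\rm reg}$ preserves polynomial weights, by Cauchy's estimates. For the singular part with $j\ne0$, use the Cauchy–Schwarz inequality. For the second bound below, split the convolution at $\tau/2$ when $\tau>0$. This gives
$$
\begin{aligned}
|\mathbf k_j*\tilde{\mathbf g}_j(\tau)|&\lesssim\|\langle\tau\rangle\tilde{\mathbf g}_j\|_{L^2},\\
|\mathbf k_j*\tilde{\mathbf g}_j(\tau)|&\lesssim\langle\tau\rangle^{-3}\big(j^6\|\langle\tau\rangle\tilde{\mathbf g}_j\|_{L^2}+\|\langle\tau\rangle^4\tilde{\mathbf g}_j\|_{L^2}\big).
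\end{aligned}
$$
For $j=0$, the convolution equals $\phi\chi\,\partial X^++O(\langle\tau\rangle^{-7/2})$, where $\phi\,\partial X^+=\mathbf k_0\int\tilde{\mathbf g}_0\,d\tau$. The same bounds hold for $\tau$-derivatives. Squaring and summing over $j$ proves the lemma. ∎

### 6.5 Conclusion

Let $\mathsf T_\phi$ now denote translation by $\phi e$. We move the phase shift to the leading edge, so that the state behind the front stays $X^+$. Put
$$F_\phi=\mathbf f(X^+)-\mathbf f(\mathsf T_{-\phi}X^+)-\phi\,\mathbf f'(X^+)\partial X^+=O(\phi^2),$$
and look for a solution
$$X=\mathsf T_{-\phi}X^a+U+\mathbf K(\chi F_\phi),\qquad U=\phi\chi\,\partial X^++Y .$$

The last term of $X$ has modes in $\Gamma_H$. For small $\delta$, the proof of Lemma 2 shows that $\mathbf K$ is analytic and bounded there on $-\eta\le\operatorname{Re}s\le\nu_1$. So this term lies in $\mathcal H_{\nu_1}$. As $\tau\to+\infty$, it converges exponentially to
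$$\mathbf K(0)F_\phi=X^+-\mathsf T_{-\phi}X^+-\phi\,\partial X^+ .$$
Hence $X-Y\to X^+$ exponentially, for every $\phi$.

The equation $X=\mathbf K\mathbf f(X)$ becomes $U=\mathbf K(\mathbf f'(X^a)U+\mathbf g(\phi,Y))$, with
$$\mathbf g(\phi,Y)=\mathbf f(X)-\mathbf f(\mathsf T_{-\phi}X^a)-\mathbf f'(X^a)U-\chi F_\phi+\mathsf T_{-\phi}\mathbf r .$$
The terms of $\mathbf g$ are of four kinds.

1. The residual $\mathsf T_{-\phi}\mathbf r$ and its $\phi$-derivative tend to $0$ in $\mathcal Z$, by §6.2.
2. The other terms without $Y$ are $O(\phi^2)$. They lie in $\mathcal H_{\nu_1}$, and they decay exponentially at $+\infty$ by the choice of $F_\phi$.
3. The term linear in $Y$ has a coefficient of size $O(\phi)$ that decays exponentially at $+\infty$.
4. The remaining terms are at least quadratic in $Y$ and are controlled by (15).

So $\mathbf g(0,0)\to0$ in $\mathcal Z$. On the ball of radius $r$ in $\mathbb R\times\mathcal Y$, the map $\mathbf g$ has Lipschitz constant $O(r)+o(1)$. Lemma 6 and the contraction principle give a solution $(\phi,Y)$ that tends to $0$.

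The resulting $X$ solves (1). It converges exponentially to the square pattern $\mathsf T_{-\phi}X^-$ as $\tau\to-\infty$, and $X-X^+=O(\tau^{-2})$ as $\tau\to+\infty$. ∎
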